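\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\bx}{{\bf x}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bE}{{\bf E}}
\newcommand{\MM}{\mathcal{M}_4}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Necessary and sufficient local criteria for time orientability of flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether spacetime admits a global distinction between past and future is a topological question that one would like to settle by local means. Lemos, M\"uller and Rebou\c{c}as proposed as a test an inversion pattern in the velocity dispersion of a charge driven by electromagnetic vacuum fluctuations, which they found numerically for one flat topology. We show that, with correlations that obey Maxwell's equations, such a pattern also occurs in an orientable spacetime. We then derive two exact criteria within the same method of images. They cover every spacetime obtained from a flat three-manifold by allowing its identifications to reverse time, and they need only arbitrarily short observations. First, the vacuum dispersion of a charge at a generic position depends on the starting time if and only if spacetime is time non-orientable. Second, time non-orientability forces the fluctuations seen by two charges to fall below the Heisenberg bound in every open region. This persists at any temperature and under any correction to the correlations that is analytic in time. For a short observation time $T$ the deficit lies between $e^{-c_1/T}$ and $e^{-c_2/T}$. No quantum state can imitate the second signature. Equivalently, exact validity of ordinary quantum theory in one small laboratory excludes all of these time non-orientable models.
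\end{abstract}

\section{Introduction}\label{Intro}

The metric of spacetime divides the timelike directions at each event into two classes. It does not guarantee that one class can be called the future continuously over the whole manifold. That property, time orientability, is global, and it is normally postulated. Whether experiment can test it is a matter of debate~\cite{Hadley,Bielinska}.

Vacuum fluctuations are a natural tool for such a test, because their local correlations depend on the global identifications. The stochastic motion they induce on a charged particle~\cite{YuFord} has been used to probe the topology~\cite{Bessa} and the orientability~\cite{LR,LMR-FRW} of space. Lemos, M\"uller and Rebou\c{c}as~\cite{LMR}, whose work is the starting point of ours, carried the method over to time. They computed a renormalized velocity dispersion by the method of images on the twisted cylinder $(t,x)\equiv(-t,x+a)$. Plots of the truncated series displayed an alternation of $\cup$ and $\cap$ shapes that is absent on the ordinary cylinder. This comparison involves two manifolds and one state of the field, and the pattern takes several light-crossing times to develop. It leaves open whether some local signature is present for \emph{every} time non-orientable topology and for \emph{no} time orientable one.

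Two other lines of work bear on this question. Outside geon black holes an image term makes the response of a detector depend on time~\cite{LoukoMarolf,SmithMann}, and Khumma et al.~\cite{Khumma} recently isolated that term by translating a finite interaction in time. We borrow this idea for our first indicator. Geons are time orientable, however, so time dependence can be decisive only within a specified class of spacetimes and states.

The second line concerns quantization. Kay~\cite{Kay92} proved that a time non-orientable spacetime carries no global field algebra that locally has the standard form. Friedman and Higuchi~\cite{FH} used families of local algebras instead. They found that positivity generically fails for pairs of neighborhoods whose union is time non-orientable, and that it can be kept if correlations are defined only within smaller neighborhoods. It is also known that image sums need not be positive~\cite{Kay23}, and that returning light rays obstruct the usual short-distance form of correlations at chronology horizons~\cite{KRW}.\footnote{For observer-dependent quantization on another time non-orientable spacetime, elliptic de Sitter space, see Refs.~\cite{HacklNeiman,DulacWei}.} These results do not decide whether positivity fails inside one small region that contains no image singularity.

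In this paper we answer both questions for the spacetimes built on any flat three-manifold. We prove that the vacuum dispersion of a single charge drifts with the starting time exactly when spacetime is time non-orientable (Result~\ref{R1}). Our main result is that time non-orientability produces a violation of the uncertainty relation in every open region, and that no analytic change of the correlations removes it (Result~\ref{R2}). We also determine the order of the violation and the number of charges needed to see it (Result~\ref{R3}).

The paper is organized as follows. Section~\ref{TopSet} describes the spacetimes. Section~\ref{System} introduces the probes and the field correlations. In Section~\ref{Indicators} we define the two indicators and derive the results. Section~\ref{Conclusions} discusses their meaning and their limits.

\section{Context and mathematical preliminaries}\label{TopSet}

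A complete flat three-manifold is a quotient $\mathbb{E}^3/\Gamma$, where $\Gamma$ is a discrete group of isometries $\gamma\bx=R_\gamma\bx+{\bf b}_\gamma$ acting without fixed points. We use two standard facts~\cite{Wolf}. Every $\gamma\neq1$ has infinite order, and $\Gamma$ has a subgroup of finite index isomorphic to $\mathbb{Z}^k$ with $k\le3$. Also, the points of an orbit are uniformly separated, so a ball of radius $r$ contains $O(r^3)$ of them.

Let $\varepsilon:\Gamma\to\{\pm1\}$ be a homomorphism. Our spacetimes are
\begin{equation}\label{manifold}
\MM=(\mathbb{R}\times\mathbb{E}^3)/\Gamma,\qquad (t,\bx)\equiv(\varepsilon_\gamma t,\gamma\bx),
\end{equation}
with the Minkowski metric. We denote by $\Gamma_\pm$ the set of elements with $\varepsilon_\gamma=\pm1$. The spacetime is time orientable if and only if $\Gamma_-$ is empty. Otherwise $\Gamma_-$ is infinite, and $\MM$ is a flat member of the family studied in Ref.~\cite{FH}. Table~\ref{Tb} lists the examples that we shall need.

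\begin{table}[h]
\centering
\caption{Three spacetimes of the form \eqref{manifold}. The length $a$ is fixed, $n\in\mathbb{Z}$ and ${\bf n}\in\mathbb{Z}^3$.}\label{Tb}
\medskip
\begin{tabular}{l|c|c}
\hline
Spacetime & Images of $(t,x,y,z)$ & Time orientable\\
\hline
Twisted cylinder & $((-1)^nt,\;x+na,\;y,\;z)$ & no\\
Half-turn slab & $(t,\;x+na,\;(-1)^ny,\;(-1)^nz)$ & yes\\
Twisted cubic torus & $((-1)^{n_1+n_2+n_3}t,\;\bx+a{\bf n})$ & no\\
\hline
\end{tabular}
\end{table}

Put $\bd_\gamma=\bx-\gamma\bx$ and $r_\gamma(\bx)=|\bd_\gamma|$. The function $r_\gamma$ is convex and has Lipschitz constant at most $2$. Its square is a polynomial of degree at most two with a positive minimum. Since $\nabla r_\gamma^2=2(1-R_\gamma)^{\sf T}\bd_\gamma$ and $\nabla^2r_\gamma^2=12-4\tr R_\gamma$, we have the identity
\begin{equation}\label{nu}
\nu_\gamma:=r_\gamma^2\tr R_\gamma-\bd_\gamma\cdot R_\gamma\bd_\gamma
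=r_\gamma^2\Bigl(2-\tfrac14\nabla^2r_\gamma^2\Bigr)+\tfrac18\bigl|\nabla r_\gamma^2\bigr|^2 .
\end{equation}
Thus the polynomial $\nu_\gamma$ is determined by the polynomial $r_\gamma^2$. It is not identically zero for $\gamma\ne1$. If it were, evaluation at a minimum of $r_\gamma^2$ would give $\nabla^2r_\gamma^2=8$, and then \eqref{nu} would give $\nabla r_\gamma^2\equiv0$, a contradiction.

We call a point $\bx$ \emph{generic} if $\nu_\gamma(\bx)\ne0$ for all $\gamma\neq1$, and if $r_\gamma(\bx)=r_{\gamma'}(\bx)$ only when $r_\gamma$ and $r_{\gamma'}$ are the same function. The other points lie in countably many zero sets of nonzero polynomials, so they have measure zero.

\section{Charged particles under electromagnetic fluctuations}\label{System}

\subsection{The physical system}

We use Heaviside--Lorentz units with $\hbar=c=1$. As in Refs.~\cite{YuFord,LMR}, a probe is a nonrelativistic test particle of charge $q$ and mass $m$ whose displacement is neglected, so that $d{\bf v}/dt=(q/m)\bE(\bx,t)$ at fixed $\bx$.

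We place one or two probes at points $\bx_k$ and follow their velocities along unit vectors $\be_k$ during the interval $|t-t_c|\le T/2$. A \emph{window} is a $C^3$ function of time that vanishes outside this interval. Real windows $f=(f_k)$ define a weighted velocity record,
\begin{equation}\label{V}
V[f]=-\frac mq\sum_k\int f_k'(t)\,\be_k\cdot{\bf v}_k(t)\,dt=\sum_k\int f_k(t)\,\be_k\cdot\bE(\bx_k,t)\,dt .
\end{equation}

In Minkowski spacetime the vacuum correlation of the electric field at time separation $s$ and spatial separation $\bd$, with $r=|\bd|$, is
\begin{equation}\label{G}
G_{il}(s,\bd)=\int\!\frac{d^3k}{(2\pi)^3}\,\frac\omega2\bigl(\delta_{il}-\hat k_i\hat k_l\bigr)e^{i{\bf k}\cdot\bd-i\omega s}
=\frac{(s^2+r^2)\delta_{il}-2d_id_l}{\pi^2(s^2-r^2)^3},
\end{equation}
where $\omega=|{\bf k}|$ and $s$ approaches the real axis from below. For unit vectors $\be,\be'$, the Cauchy--Schwarz inequality in the angular integral gives
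\begin{equation}\label{spectral}
\be\cdot G(s,\bd)\,\be'=\int_0^\infty\chi(\omega)e^{-i\omega s}d\omega,\qquad|\chi(\omega)|\le\frac{\omega^3}{6\pi^2},
\end{equation}
and $\chi=\omega^3/6\pi^2$ when $\bd=0$ and $\be=\be'$. For a complex window we therefore define
\begin{equation}
\hat F(\omega)=\int F(t)e^{i\omega(t-t_c)}dt,\qquad
\|F\|_\pm^2=\frac1{6\pi^2}\int_0^\infty\omega^3|\hat F(\pm\omega)|^2d\omega ,
\end{equation}
and for $F=(F_k)=f+ig$ we write $\mathcal N_\pm=\sum_k\|F_k\|_\pm^2$.

We call an arrangement of probes \emph{regular} if
\begin{itemize}
\item[(i)] $T<|\bx_j-\gamma\bx_k|$ for all $\gamma\in\Gamma_+$, apart from the case $\gamma=1$, $j=k$;
\item[(ii)] the interval $[2t_c-T,2t_c+T]$ contains none of the numbers $\pm|\bx_j-\gamma\bx_k|$ with $\gamma\in\Gamma_-$.
\end{itemize}
No light ray then leaves a probe and reaches a probe within the observation interval. The commutator of the Maxwell field is supported on light cones, so it receives no contribution from the images or from the other probe. By \eqref{spectral}, it is
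\begin{equation}\label{comm}
\bigl[V[f],V[g]\bigr]=-i\kappa(F),\qquad
\kappa(F)=\frac1{3\pi}\sum_k\int f_kg_k'''\,dt=\tfrac12(\mathcal N_+-\mathcal N_-).
\end{equation}

\subsection{Correlations on the spacetime manifold}\label{Corr}

A field on $\MM$ lifts to a field with $\bE(\gamma\bx,\varepsilon_\gamma t)=\sigma_\gamma R_\gamma\bE(\bx,t)$, where $\sigma_\gamma=1$ on $\Gamma_+$ and $\sigma_\gamma=\sigma$ on $\Gamma_-$. The sign is $\sigma=-1$ if the field tensor is an ordinary two-form, and $\sigma=+1$ if it changes sign with the time orientation. We allow both. The symmetrized correlation between probes $j$ and $k$ is
\begin{equation}\label{C}
C_{jk}(t,t')=P_{jk}(t-t')+H_{jk}(t+t')+S_{jk}(t,t'),
\end{equation}
where the method of images gives
\begin{equation}\label{PH}
P_{jk}(s)=\sum_{\gamma\in\Gamma_+}\be_j\cdot G(s,\bx_j-\gamma\bx_k)R_\gamma\be_k,\qquad
H_{jk}(s)=\sigma\sum_{\gamma\in\Gamma_-}\be_j\cdot G(s,\bx_j-\gamma\bx_k)R_\gamma\be_k .
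\end{equation}
The terms decay as $r^{-4}$. Hence the sums converge absolutely to meromorphic functions of $s$, with poles only at the real points $\pm|\bx_j-\gamma\bx_k|$. In \eqref{C} a pole is understood as the mean of its two boundary values.

The \emph{image vacuum} is the case $S=0$. More generally, we allow any symmetric kernel $S_{jk}$ that is real-analytic on $\mathbb{R}^2$ and leaves the variances non-negative. This includes band-limited classical noise. It also includes thermal radiation, for which $S$ is the Planck-weighted sum over the modes of nonzero frequency on $\mathbb{E}^3/\Gamma_+$, plus its time-reversed image when $\Gamma_-$ is not empty. The exponential decay of the Planck factor makes that sum analytic.

Equation \eqref{PH} differs from the correlation used in Ref.~\cite{LMR}. There the operator $\partial_i\partial_l'-\delta_{il}\partial_t\partial_{t'}$, with $i=l$, acts on images of the scalar function $D_0=1/[4\pi^2(s^2-r^2)]$. For a time-reversing image $s=t+t'$, and the outcome is $-(\partial_i\partial_l+\delta_{il}\partial_s^2)D_0$. Its divergence is $-2\partial_l\partial_s^2D_0\neq0$, in conflict with Gauss's law. The reason is that a time reflection acts with opposite signs on the scalar and vector potentials. Taking images of the field itself, as in \eqref{PH}, avoids the problem.

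We shall need two positivity properties. Let $\mathcal B$ be a non-negative $\Gamma$-invariant Hermitian form on test currents in the covering space, with $\sum_\gamma|\mathcal B(F,\gamma F)|<\infty$. Let $\Gamma_n$ be a box of side $n$ in the subgroup $\mathbb{Z}^k$, multiplied on the right by a set of coset representatives. Then $|\Gamma_n\cap\Gamma_n\gamma|/|\Gamma_n|\to1$ for each $\gamma$, and dominated convergence gives
\begin{equation}\label{Folner}
\sum_\gamma\mathcal B(F,\gamma F)=\lim_{n\to\infty}\frac1{|\Gamma_n|}\,
\mathcal B\Bigl(\sum_{\alpha\in\Gamma_n}\alpha F,\sum_{\beta\in\Gamma_n}\beta F\Bigr)\ge0 .
\end{equation}
The symmetrized Minkowski correlation is invariant under all of $\Gamma$. So the image vacuum has non-negative variances, and it always defines a Gaussian random field on $\MM$. The unsymmetrized correlation \eqref{G} is invariant under $\Gamma_+$. So the kernel $P_{jk}(t-t'-i0)$ is non-negative as well.

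\section{Time-orientability indicators}\label{Indicators}

\subsection{The dispersion indicator}\label{Disp}

In this subsection we take one charge and $S=0$. The indicator $I_i$ of Ref.~\cite{LMR} is the dispersion of the velocity component $v_i$ acquired between $t_0=t_c-T/2$ and $t=t_c+T/2$, with the term $\gamma=1$ omitted. We write $I=I_x+I_y+I_z$.

Consider first the half-turn slab, which is orientable in both space and time. For a charge on the axis, two integrations of \eqref{G} give
\begin{equation}
I_y=\frac{q^2}{\pi^2m^2}\sum_{n\ge1}(-1)^n\left[\frac{T^2}{r^2(T^2-r^2)}+\frac{T}{4r^3}\ln\frac{(r-T)^2}{(r+T)^2}\right]_{r=na},
\end{equation}
continued past the singularities as in Ref.~\cite{LMR}. For $n\geq1$ this tends to $(-1)^n\infty$ at both ends of the interval $na<T<(n+1)a$. The curve alternates between $\cap$ and $\cup$ shapes. An inversion pattern alone therefore does not establish time non-orientability.

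On the twisted cylinder the total indicator can be summed. Equation \eqref{G} gives $\tr G=-(2\pi^2)^{-1}\partial_s^2(r^2-s^2)^{-1}$, and the partial fraction expansions of the tangent and cotangent give
\begin{equation}
\Theta(s):=\sum_{n\ {\rm odd}}\frac1{n^2a^2-s^2}=\frac{\pi}{2as}\tan\frac{\pi s}{2a},\qquad
\sum_{n\ne0\ {\rm even}}\frac1{n^2a^2-s^2}=\frac1{s^2}-\frac{\pi}{2as}\cot\frac{\pi s}{2a}.
\end{equation}
It follows that
\begin{equation}\label{closed}
I=\frac{q^2}{\pi^2m^2}\left\{\frac{\pi^2}{12a^2}-\frac1{T^2}+\frac{\pi}{2aT}\cot\frac{\pi T}{2a}
-\frac\sigma2\Bigl[\Theta(2t)-2\Theta(t+t_0)+\Theta(2t_0)\Bigr]\right\}.
\end{equation}
The last term depends on the starting time. Such a dependence was noticed for the twisted cylinder in Ref.~\cite{LMR}. To turn it into a criterion for all topologies we must exclude cancellations among the images.

For any $\Gamma$, the contribution of $\Gamma_+$ to $I$ depends only on $T$. The contribution of $\Gamma_-$ is $(q/m)^2$ times the double integral of $H^{\rm tr}(t'+t'')$, where
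\begin{equation}
H^{\rm tr}(s)=\frac\sigma{\pi^2}\sum_{\gamma\in\Gamma_-}\frac{(s^2+r_\gamma^2)\tr R_\gamma-2\bd_\gamma\cdot R_\gamma\bd_\gamma}{(s^2-r_\gamma^2)^3}.
\end{equation}
At $s=r_\gamma$ the numerator equals $2\nu_\gamma$. At a generic point, by \eqref{nu}, all the images at a given distance have the same nonzero $\nu_\gamma$. So $H^{\rm tr}$ has a triple pole at every $r_\gamma$ with $\gamma\in\Gamma_-$. Now at fixed $T$,
\begin{equation}\label{second}
\frac{\partial^2I}{\partial t_c^2}=\frac{4q^2}{m^2}\bigl[H^{\rm tr}(s+T)-2H^{\rm tr}(s)+H^{\rm tr}(s-T)\bigr]_{s=2t_c}.
\end{equation}
Suppose that $I$ is constant in $t_c$ near a regular arrangement. The bracket is meromorphic, so it vanishes identically. By condition (ii), $H^{\rm tr}$ has no pole on an interval of length $2T$. The vanishing of the bracket extends this interval by $T$ in each direction, and by induction there are no real poles. Hence $\Gamma_-$ is empty. We have proved the following.

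\begin{result}\label{R1}
Place one charge at a generic point of $\MM$ in the image vacuum, and take any regular observation interval, however short. The indicator $I$ is unchanged by all small time translations of the interval if and only if $\MM$ is time orientable.
\end{result}

The omitted Minkowski term is stationary, so it plays no part in this comparison. On the other hand, the criterion relies on the field being in the vacuum, since non-stationary radiation also produces a drift. Our second indicator does not have this weakness.

\subsection{The uncertainty indicator}

Let $\Delta V[f]^2$ be the variance computed from \eqref{C}, with nothing subtracted. For a regular arrangement we define
\begin{equation}\label{U}
U(T)=\inf_{f,g}\frac{2\,\Delta V[f]\,\Delta V[g]}{|\kappa(f+ig)|},
\end{equation}
where the infimum is over real windows with $\kappa\ne0$. By \eqref{comm} and the uncertainty relation, \emph{every quantum state gives $U\ge1$}.

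Let $K_{jk}$ be the kernel \eqref{C} without the terms $\gamma=1$, $j=k$. It is analytic on the observation interval. The omitted terms contribute $(\mathcal N_++\mathcal N_-)/2$ to $\Delta V[f]^2+\Delta V[g]^2$, so
\begin{equation}\label{Q}
Q(F):=\Delta V[f]^2+\Delta V[g]^2+\kappa(F)=\mathcal N_++\sum_{j,k}\iint\overline{F_j(t)}K_{jk}(t,t')F_k(t')\,dt\,dt' .
\end{equation}
The rescaling $(f,g)\to(\lambda f,g/\lambda)$ preserves $\kappa$, and $g\to-g$ reverses its sign. Optimizing over both, we get
\begin{equation}\label{UQ}
U=1+\inf_{\kappa(F)<0}\frac{Q(F)}{|\kappa(F)|}.
\end{equation}
If $Q(F)<0$, then $\kappa(F)<0$ and $|\kappa(F)|\le\mathcal N_-/2$. Therefore
\begin{equation}\label{deficit}
Q(F)<0\quad\Longrightarrow\quad 1-U\ge\frac{2|Q(F)|}{\mathcal N_-}.
\end{equation}
If $\MM$ is time orientable and $S$ is a non-negative kernel, then $Q\ge0$ by Section~\ref{Corr}, and $U\ge1$.

\subsection{Reaching complex times from a short interval}\label{Complex}

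To make $Q$ negative we must overcome the term $\mathcal N_+$, which for a window of fixed shape exceeds the image terms by a factor of order $T^{-4}$. We do so with windows that imitate a measurement at a complex time $t+ip$. The imaginary part regularizes $P(t-t')$ but cancels from $H(t+t')$. The density argument below is of Reeh--Schlieder type (compare Ref.~\cite{SVW}), and the windows are modulated Kaiser--Bessel functions~\cite{Lewitt}.

Define
\begin{equation}\label{Lambda}
\Lambda(y)=\sum_{n\ge0}\frac{24\,(-y)^n}{n!\,(n+4)!}=\frac{24J_4(2\sqrt y)}{y^2},\qquad
\hat w_{\ell,T}(\omega)=\Lambda\Bigl(\ell\omega+\frac{T^2\omega^2}{16}\Bigr),\quad\ell>0 .
\end{equation}
We use the following properties of Bessel functions~\cite{Watson}. For $y\ge0$ one has $|\Lambda(y)|\le1$, $\Lambda(y)=O(y^{-9/4})$ and $\Lambda(-y)\le e^{2\sqrt y}$. There is a product expansion $\Lambda(y)=\prod_n(1-y/y_n)$ with all $y_n>0$. Finally, $\int_0^\infty J_4^2\,dx/x=1/8$ and $\int_0^\infty J_4^2\,dx/x^3=1/240$ give
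\begin{equation}\label{moments}
\int_0^\infty y^3\Lambda^2dy=144,\qquad\int_0^\infty y^2\Lambda^2dy=\frac{96}5 .
\end{equation}
The function $\hat w_{\ell,T}$ is entire of exponential type $T/2$ and decays as $|\omega|^{-9/2}$ on the real axis. By the Paley--Wiener theorem, $w_{\ell,T}$ is a window of duration $T$.

We first bound its negative-frequency norm. Let $\xi=4\ell/T\ge12$. For $0<\omega<\xi^2/\ell$, the argument of $\Lambda$ in $\hat w_{\ell,T}(-\omega)$ lies in $[-\xi^2/4,0]$, so $|\Lambda|\le384I_4(\xi)/\xi^4\le384e^\xi/\xi^4$, with $I_4$ the modified Bessel function. For larger $\omega$ the argument $y$ is positive, with $\omega\le(\xi^2+y)/\ell$ and $d\omega\le dy/\ell$. Splitting the $y$ integral at $\xi^2$, we obtain
\[
6\pi^2\ell^4\|w_{\ell,T}\|_-^2\le36864\,e^{2\xi}+\tfrac{15}4\xi^8+1152\le36865\,e^{2\xi}.
\]
Thus
\begin{equation}\label{minus}
\|w_{\ell,T}\|_-^2\le623\,\ell^{-4}e^{8\ell/T}\qquad(T\le\ell/3).
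\end{equation}

Next we show what these windows can approximate. Let $D$ be a bounded open rectangle in the complex plane, symmetric about the real axis and containing a disc $|z-t_c|\le\rho$. Let $A(D)$ be the Banach space of bounded holomorphic functions on $D$, and let
\[
\mathcal X(D)=L^2\bigl(\mathbb{R}_+,\omega^3d\omega/6\pi^2\bigr)\oplus A(D)^* .
\]
A window $F$ with $T\le\rho$ defines the element $(\hat F,\ h\mapsto\int Fh\,dt)$ of $\mathcal X(D)$. A point $z\in D$ with ${\rm Im}\,z>0$ defines the element $\delta_z=(e^{i\omega(z-t_c)},\ h\mapsto h(z))$.

An entire function $\phi(\omega)=\sum\phi_n\omega^n$ acts on $h=\sum h_n(z-t_c)^n$ by $h\mapsto\sum(-i)^nn!\,\phi_nh_n$. For $\phi=\hat F$ this is $\int Fh\,dt$. By Cauchy's estimates, the norm of this functional is at most
\begin{equation}\label{dualnorm}
\sum_nn!\,|\phi_n|\rho^{-n}=\int_0^\infty e^{-s}\sum_n|\phi_n|(s/\rho)^n\,ds .
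\end{equation}
For $\phi=\Lambda(\ell\omega)$ the bound is at most $e^{\ell/\rho}$, and by \eqref{moments} the $L^2$ norm is $\sqrt{24}/(\pi\ell^2)$. So $\Lambda(\ell\omega)$ defines an element $w_{\ell,0}$ of $\mathcal X(D)$.

As $T\to0$, $w_{\ell,T}\to w_{\ell,0}$ in $\mathcal X(D)$. In the first component this follows from dominated convergence, because $|\hat w_{\ell,T}(\omega)|\le{\rm const}\,(1+\ell\omega)^{-9/4}$ for $\omega>0$. In the second component, the Taylor coefficients of the difference are majorized by those of $\Lambda(-\ell\omega-T^2\omega^2/16)-\Lambda(-\ell\omega)$. This function tends to zero and is at most $\exp(2\sqrt{\ell\omega}+T\omega/2)$, so dominated convergence applies to \eqref{dualnorm}.

Termwise integration of \eqref{Lambda} gives
\begin{equation}\label{Weber}
e^{-p\omega}=\frac1{24p^5}\int_0^\infty\ell^4e^{-\ell/p}\Lambda(\ell\omega)\,d\ell .
\end{equation}
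For $0<p<\rho$, the norm bounds just found make this integral converge in $\mathcal X(D)$, and its value is $\delta_{t_c+ip}$. These elements thus belong to the closed span $\mathcal Y$ of the $w_{\ell,0}$. The map $z\mapsto\delta_z$ into $\mathcal X(D)/\mathcal Y$ is holomorphic on the connected upper half of $D$ and vanishes on a segment. Hence it vanishes identically. We conclude:

\begin{quote}
(A) Given $z$ in the upper half of $D$ and any tolerance, there is a finite sum $\sum_n\alpha_nw_{\ell_n,T}$, with $\alpha_n$ and $\ell_n$ independent of $T$, that lies within this tolerance of $\delta_z$ for all small $T$.
\end{quote}

We now apply (A) to $Q$. Fix the probes and $t_c$ so that the arrangement is regular for small $T$. Call real times $(t_k)$ \emph{accessible} if, for all $j,k$, the closed segment from $2t_c$ to $t_j+t_k$ contains none of the numbers $\pm|\bx_j-\gamma\bx_k|$, $\gamma\in\Gamma_-$. Let $D_k$ be a rectangle with $|{\rm Im}\,z|<2p$ whose real section is slightly longer than the segment from $t_c$ to $t_k$. Then $H_{jk}(z+z')$ is holomorphic near the closure of $D_j\times D_k$. So is $S_{jk}$ if $p$ is small, and one value of $p$ serves for all $t_k$ in a bounded set.

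All but finitely many terms of $P_{jk}(z-z')$ also have their poles outside this closure, and their sum is holomorphic there. These holomorphic kernels define bounded sesquilinear forms on $A(D_j)^*\times A(D_k)^*$. Each of the finitely many remaining terms of $Q$, including $\mathcal N_+$, has the form $\int_0^\infty\chi\,\overline{\hat F_j}\hat F_k\,d\omega$, and by \eqref{spectral} it is bounded on the $L^2$ components. Hence $Q$ is the restriction of a bounded form on $\bigoplus_k\mathcal X(D_k)$ that does not depend on $T$. On the elements $\delta_{t_k+ip}$ this form has the Hermitian matrix
\begin{equation}\label{matrix}
\mathcal Q_{jk}=P_{jk}(t_j-t_k-2ip)+H_{jk}(t_j+t_k)+S_{jk}(t_j-ip,t_k+ip).
\end{equation}
If $\mathcal Q$ has a negative eigenvalue, (A) supplies windows for which $Q(F)$ stays below a negative constant as $T\to0$. By \eqref{minus}, their $\mathcal N_-$ grows at most exponentially in $1/T$. Then \eqref{deficit} gives:

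\begin{quote}
(B) If $\mathcal Q$ has a negative eigenvalue at some accessible times, there is a constant $c_1>0$ such that $1-U(T)\ge e^{-c_1/T}$ for all small $T$.
\end{quote}

For fixed $p$, the first and last terms of \eqref{matrix} are bounded when the $t_k$ range over a bounded set. Only the time-reversing term can diverge.

\subsection{Locally probing time non-orientability}\label{Main}

Let $\Gamma_-$ be nonempty and let $\mathcal O$ be any nonempty open set of $\MM$. We shall place two probes in $\mathcal O$ so that $\mathcal Q_{12}$ diverges before either diagonal entry does.

Choose $(t_c,\bx)$ in a lift of $\mathcal O$, with $\bx$ generic and $2|t_c|\ne r_\gamma(\bx)$ for all $\gamma\in\Gamma_-$. We take $t_c\ge0$. The other case is its mirror image, because $H$ is even. Among the $\gamma\in\Gamma_-$ with $r_\gamma(\bx)>2t_c$, let $\gamma_0$ have the least displacement $r=r_{\gamma_0}(\bx)$. Only finitely many images compete, and at a generic point ties occur only between identical functions. So for every ${\bf y}$ near $\bx$,
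\begin{equation}\label{gap}
r_\gamma({\bf y})\notin\bigl[\,2t_c,\ r_{\gamma_0}({\bf y})\bigr)\qquad\hbox{for all }\gamma\in\Gamma_- .
\end{equation}

The vector $\bu=\gamma_0\bx-\gamma_0^{-1}\bx$ is nonzero, since $\gamma_0^2\ne1$ has no fixed point. Put $\bx_1=\bx+\eta\bu$ and $\bx_2=\bx-\eta\bu$. From $R_{\gamma_0}^{\sf T}\bd_{\gamma_0}=\gamma_0^{-1}\bx-\bx$ we get $(1+R_{\gamma_0}^{\sf T})\bd_{\gamma_0}=-\bu$, and therefore
\begin{equation}
|\bx_1-\gamma_0\bx_2|=\bigl|\bd_{\gamma_0}+\eta(1+R_{\gamma_0})\bu\bigr|=r-\eta\,\frac{|\bu|^2}r+O(\eta^2).
\end{equation}
By convexity, $r_{\gamma_0}(\bx_1)+r_{\gamma_0}(\bx_2)\ge2r$. For small $\eta>0$ the arrangement is regular for short observations, and
\begin{equation}\label{shortcut}
2t_c<|\bx_1-\gamma_0\bx_2|<\tfrac12\bigl[r_{\gamma_0}(\bx_1)+r_{\gamma_0}(\bx_2)\bigr].
\end{equation}
These conditions survive a small displacement of $\bx_1$. We use this freedom to avoid the countably many planes that bisect pairs of images of $\bx_2$. All the distances $|\bx_1-\gamma\bx_2|$ are then distinct.

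Now let $t_k(\lambda)=t_c+\lambda\,[r_{\gamma_0}(\bx_k)/2-t_c]$. By \eqref{gap}, $2t_k(\lambda)$ meets no $r_\gamma(\bx_k)$, $\gamma\in\Gamma_-$, for $0\le\lambda<1$. By \eqref{shortcut}, there is a first value $\lambda_*\in(0,1)$ at which $s=t_1+t_2$ equals a distance $r_*=|\bx_1-\gamma_*\bx_2|$ with $\gamma_*\in\Gamma_-$. The element $\gamma_*$ is unique. Since $|\bx_2-\gamma\bx_1|=|\bx_1-\gamma^{-1}\bx_2|$, the times $t_k(\lambda)$ are accessible for $\lambda<\lambda_*$.

Choose $\be_1$ orthogonal to $\bx_1-\gamma_*\bx_2$, and set $\be_2=R_{\gamma_*}^{\sf T}\be_1$. As $\lambda$ increases to $\lambda_*$, Eqs.~\eqref{G} and \eqref{matrix} give
\begin{equation}
\mathcal Q_{11}=O(1),\qquad\mathcal Q_{22}=O(1),\qquad
\mathcal Q_{12}=\frac{\sigma(s^2+r_*^2)}{\pi^2(s^2-r_*^2)^3}+O(1).
\end{equation}
Hence $\det\mathcal Q\to-\infty$, and (B) applies. The choice of probes did not involve $S$. This establishes our main result.

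\begin{result}\label{R2}
If $\MM$ is time non-orientable, every nonempty open set contains an arrangement of two probes with the following property. For either sign $\sigma$ and every analytic $S$, there is a constant $c_1>0$ such that
\begin{equation}
U(T)\le1-e^{-c_1/T}<1
\end{equation}
for all sufficiently small $T$. Consequently, in the image vacuum, at any temperature, or with any added noise analytic in time, $\MM$ is time orientable if and only if $U\ge1$ for all regular arrangements inside one given open set.
\end{result}

\subsection{Size of the effect and number of probes}\label{Size}

We first show that the exponential form of the bound cannot be improved. Take any arrangement of at most two probes that is regular for small $T$, and measure time from $t_c$. The kernels $K_{jk}$ are holomorphic and bounded by some $B$ for $|z|,|z'|\le\rho$. With $M_n(F)=\int t^nF\,dt$, Cauchy's estimates give
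\begin{equation}\label{cauchy}
Q(F)\ge\mathcal N_+-B\Bigl(\sum_k\sum_{n\ge0}\rho^{-n}|M_n(F_k)|\Bigr)^2 .
\end{equation}
To bound the moments we approximate $t^n$ by a function with only positive frequencies. For an integer $N\ge1$, put $\ell=NT$ and
\[
\varphi(z)=1-\Bigl(\frac z{z+iT}\Bigr)^N,\qquad\psi_n(z)=z^n\varphi(z)^{n+3}.
\]
In the upper half plane $|\varphi|\le\min(2,\ell/|z|)$, so $|\psi_n|\le\ell^n\min(2,\ell/|z|)^3$. Therefore $\psi_n(z)=\int_0^\infty\beta_n(\omega)e^{i\omega z}d\omega$ for some $\beta_n\in L^2$, and Plancherel's theorem gives
\[
\int_0^\infty\frac{|\beta_n|^2}{\omega^3}\,d\omega=\frac2\pi\iint_{y>0}y^2|\psi_n(x+iy)|^2dx\,dy\le3\ell^{2n+4}.
\]
For $|t|\le T/2$ we have $|1-\varphi|\le2^{-N}$, and so $|t^n-\psi_n|\le8T^n2^{-N}$. Since $\sqrt{18}\,\pi<14$, it follows that
\begin{equation}\label{mom}
|M_n(F)|\le14\,\ell^{n+2}\|F\|_++8\,T^n2^{-N}\|F\|_{L^1}.
\end{equation}
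Also $\|F\|_{L^1}^2\le(T/2\pi)\int|\hat F|^2d\omega$, and the range $|\omega|<\pi/2T$ contributes at most $\|F\|_{L^1}^2/2$ to the right-hand side. Estimating the rest by the weighted norms gives $\|F\|_{L^1}^2\le5T^4(\|F\|_+^2+\|F\|_-^2)$. For $\ell\le\rho/2$, Eqs.~\eqref{cauchy} and \eqref{mom} now yield
\begin{equation}
Q\ge(1-3136\,B\ell^4)\,\mathcal N_+-\theta\,(\mathcal N_++\mathcal N_-),\qquad\theta=5120\,BT^44^{-N}.
\end{equation}
Fix $\ell_0\le\rho/2$ with $3136B\ell_0^4\le1/2$, and take $N=\lfloor\ell_0/T\rfloor$. When $\kappa<0$ we have $\mathcal N_-=\mathcal N_++2|\kappa|$. So $Q\ge-2\theta|\kappa|$ as soon as $\theta\le1/4$. By \eqref{UQ}, $1-U\le2\theta\le e^{-c_2/T}$ for some $c_2>0$ and all small $T$.

We turn to the number of probes. For one charge on the twisted cylinder, observed along $x$ or along $y$, Eq.~\eqref{PH} gives
\begin{equation}\label{Hxy}
H_x(s)=\frac\sigma{\pi^2}\sum_{n\ {\rm odd}}\frac1{(n^2a^2-s^2)^2},\qquad
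H_y(s)=-\frac\sigma{\pi^2}\sum_{n\ {\rm odd}}\frac{n^2a^2+s^2}{(n^2a^2-s^2)^3}.
\end{equation}
Between two consecutive positive poles, or two consecutive negative ones, $H_y$ tends to $-\infty$ at one end. On $(-a,a)$, one of $H_x$ and $H_y$ tends to $-\infty$ at both ends. In each case the single entry of \eqref{matrix} becomes negative at an accessible time. By (B), one charge suffices whenever $2t_c/a$ is not an odd integer.

For $S=0$, $t_c=0$ and $T<a$, the constants can be made explicit. Observe along $y$ if $\sigma=1$ and along $x$ if $\sigma=-1$. For $|s|<r$, the functions $1/(r\pm s)$ have the form $\int e^{\lambda s}d\mu(\lambda)$ with $\mu\ge0$, and sums and products preserve this form. Since
\[
\frac{r^2+s^2}{(r^2-s^2)^3}=\frac1{2(r^2-s^2)}\left[\frac1{(r-s)^2}+\frac1{(r+s)^2}\right],
\]
the chosen component is $H(s)=-\int e^{\lambda s}d\mu(\lambda)$, where $\mu\ge0$ has total mass $|H(0)|=\pi^2/48a^4$. Its contribution to $Q(w_{\ell,T})$ is $-\int|\hat w_{\ell,T}(-i\lambda)|^2d\mu$. Here the argument of $\Lambda$ has non-positive real part, so the product expansion gives $|\hat w_{\ell,T}(-i\lambda)|\ge1$.

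The rest of $Q$ is the vacuum form of a cylinder of circumference $2a$. Its mode sum, with $k\in(\pi/a)\mathbb{Z}$, has the spectral densities
\[
\chi_x=\frac1{8\pi a}\sum_{|k|<\omega}(\omega^2-k^2),\qquad\chi_y=\frac1{16\pi a}\sum_{|k|<\omega}(\omega^2+k^2).
\]
Each sum has at most $1+2a\omega/\pi$ terms, so both densities are at most $\omega^3/4\pi^2+\omega^2/8\pi a$. We substitute $y=\ell\omega+T^2\omega^2/16$, use $\omega\le y/\ell$, $d\omega\le dy/\ell$ and \eqref{moments}, and set $\ell=3a$. This gives
\begin{equation}
Q(w_{3a,T})\le\frac1{a^4}\left(\frac4{9\pi^2}+\frac4{45\pi}-\frac{\pi^2}{48}\right)<-\frac1{8a^4}.
\end{equation}
By \eqref{minus}, $\mathcal N_-\le8a^{-4}e^{24a/T}$. Then \eqref{deficit} gives $1-U\ge e^{-24a/T}/32$.

One charge is not enough for every topology. On the twisted cubic torus with $\sigma=-1$ and $S=0$, cubic symmetry replaces $d_id_l$ in \eqref{G} by $r^2\delta_{il}/3$. The time-reversing part of the correlation at one point is then
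\begin{equation}
\frac{\delta_{il}}{6\pi^2}\sum_{\gamma\in\Gamma_-}\partial_s^2\frac1{r_\gamma^2-s^2}=\delta_{il}\int e^{\lambda s}d\mu(\lambda),\qquad\mu\ge0,\quad|s|<a .
\end{equation}
With $s=t+t'$ this is a non-negative kernel. Together with Section~\ref{Corr} it gives $Q\ge0$ for every observation within $|t|<a/2$, even one that combines all three velocity components. We collect these findings.

\begin{result}\label{R3}
(a) For the arrangements of Result~\ref{R2}, there are $c_1,c_2>0$ such that, for all small $T$,
\begin{equation}\label{twosided}
e^{-c_1/T}\le1-U(T)\le e^{-c_2/T}.
\end{equation}
(b) On the twisted cylinder the same holds with one charge. In the image vacuum with $t_c=0$, one has $1-U(T)\ge\frac1{32}e^{-24a/T}$ for every $T<a$.

\noindent(c) In Result~\ref{R2}, two charges cannot in general be replaced by one.
\end{result}

\subsection{Possible physical realization}

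The two indicators have very different sizes. For $t_c=0$ and $cT\ll a$, the time-reversing part of \eqref{closed} for an electron has magnitude
\begin{equation}
\frac{\pi^3\alpha}{12}\Bigl(\frac{\hbar}{mca}\Bigr)^2\Bigl(\frac{cT}a\Bigr)^2c^2,
\end{equation}
where $\alpha$ is the fine-structure constant. For $a=1\,\mu$m and $cT=a/5$ this is of order $10^{-16}c^2$. Equation \eqref{closed} also shows that, far from the slice $t=0$ and away from the poles, the effect falls off as $1/|t_c|$. The drift is thus a power-law effect. By \eqref{twosided}, the uncertainty deficit is exponentially small for short observations, so it is a test of principle and we do not propose it as a practical experiment.

The results extend to the spatially flat Friedmann metrics $\Omega(t)^2(dt^2-d\bx^2)$ on the manifolds \eqref{manifold}, where $\Omega>0$ must be even if $\Gamma_-$ is not empty. Maxwell theory is conformally invariant, and the nonrelativistic equation of motion is $d(\Omega{\bf v})/dt=(q/m)\bE$, with $\bE$ formed from the coordinate components of the field tensor. Results~\ref{R1}--\ref{R3} therefore hold with $t$ the conformal time and ${\bf v}$ replaced by $\Omega{\bf v}$.

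\section{Summary of results and final comments}\label{Conclusions}

We have studied test charges driven by electromagnetic fluctuations in all the flat spacetimes \eqref{manifold}. In place of the inversion pattern of Ref.~\cite{LMR}, which an orientable topology can also produce, we obtained two necessary and sufficient conditions for time orientability. In the vacuum, one charge at a generic point decides the question through the drift of its velocity dispersion. For the twisted cylinder this dispersion has the closed form \eqref{closed}. Two charges decide it through the uncertainty indicator \eqref{U}, in any open region and with any analytic background noise.

The inequality $U<1$ means that the correlations \eqref{C} are not those of any quantum state with the commutator \eqref{comm}, and this can be read in two ways. If the fluctuations on a time non-orientable spacetime are described by the method of images, as Ref.~\cite{LMR} assumes, then they carry a local signature that no quantum state in a time orientable spacetime can reproduce. If instead ordinary quantum theory is required to hold exactly in even one small laboratory, then every time non-orientable model of the form \eqref{C} is excluded. In the second reading, the positivity obstruction that Friedman and Higuchi~\cite{FH} found for regions encircling the universe appears, for these correlations, in every open set. This includes the sets near $t=0$ through which no closed causal curve passes.

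The conclusions are limited to correlations of the form \eqref{C}. The families of local states of Ref.~\cite{FH} assign no correlation to certain pairs of events, and they are locally indistinguishable from states on a time orientable spacetime. Some hypothesis on the correlations is therefore unavoidable in any local test. Our proof of Result~\ref{R2} uses the analyticity of $S$, and it makes no claim for corrections that are merely smooth. It also uses the poles produced by light rays that return with reversed time orientation. Elliptic de Sitter space has no such rays~\cite{DulacWei}, and a corresponding criterion there would need a different argument.

\end{document}
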